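\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Listing All Witnesses Using a Decision Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose a decision algorithm can tell whether a given subset of an $n$-element
universe contains a witness of size $k$. One witness can then be extracted with
$O(k\log n)$ calls, but the known methods for listing all witnesses pay a factor
exponential in $k$. We remove this factor. A randomized algorithm lists all
witnesses with $O(k^3\log^3 n)$ calls between consecutive outputs, and a
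deterministic algorithm needs $O(k^2\log^2 n)$ calls per witness. In particular,
every uniform hypergraph can be learned with polynomially many edge-detecting
queries. We also treat witnesses of arbitrary sizes, where listing is
exponentially hard. If there are $N$ minimal witnesses, we find one of minimum
weight in expected time linear in $N$, up to a polynomial factor, and in
polynomial space. For example, a minimum hitting set can be found in randomized
time polynomial in the input size and the number of minimal hitting sets.
\end{abstract}

\section{Introduction}

Many fast algorithms for combinatorial problems report only that a solution
exists. A user usually wants to see a solution, and often wants to see all of
them. Bj\"orklund, Kaski, and Kowalik~\cite{BKK14} asked whether a decision
algorithm, used as a black box, suffices for {\em extracting} one witness or for
{\em listing} all witnesses without losing its scalability to large inputs.
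They showed that a witness of size $k$ among $n$ elements can be extracted with
$O(k\log n)$ calls. This paper answers the question for listing.

Let $U=\{1,2,\ldots,n\}$ with $n\ge2$, and let $\F\subseteq2^U$ be a hidden
family of $N$ {\em witnesses}. Our only access to $\F$ is the following oracle.
\begin{description}
\item[Inclusion oracle]
The query $\textsc{Includes}(Y)$, for $Y\subseteq U$, reports whether some
witness is a subset of $Y$. If so, we call $Y$ {\em positive}.
\end{description}
The oracle cannot see a witness that contains another one, so we assume
throughout that no witness does. We measure a listing algorithm in two ways.
\begin{description}
\item[Total number of queries]
This is the measure used in learning theory, where the task is known as learning
a hidden hypergraph with edge-detecting queries.
\item[Delay]
This is the largest amount of work done before the first output, between two
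consecutive outputs, or after the last output. Small delay makes an algorithm
useful even when there are too many witnesses to list.
\end{description}

The usual way to list solutions is to branch on whether an element belongs to the
solution. This does not work here, because the oracle can forbid an element but
cannot require one. Meeks~\cite{Meeks19} showed that requiring elements can turn
a fixed-parameter tractable problem into a W[1]-hard one. To see a new witness we
must instead query a set that misses an element of every witness found so far,
and after $s$ outputs there may be $k^s$ ways to choose these elements.

When all witnesses have size $k$, two better bounds are known. Angluin and
Chen~\cite{AC06} use $2^{4k}N(k\log n)^{O(1)}$ queries, and Meeks~\cite{Meeks19}
uses $e^{k+o(k)}N(\log n)^{O(1)}$ queries in expectation. Both overheads are
larger than the factor $2^k$ in the cost of the algebraic decision algorithms
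that motivated the question.

We make three contributions. (a) We list witnesses of equal size with delay
polynomial in $k$ and $\log n$. (b) We give a deterministic query bound that also
covers witnesses of slightly different sizes, with the optimal exponent of $N$.
(c) For arbitrary families we show that optimization stays easy even though
listing does not.

\heading{Our Results on Listing}
The first theorem is our main result.

\begin{theorem}[Polynomial-Delay Listing]\label{thm:delay}
Suppose that all witnesses have size $k\ge1$, and let $M\ge\max\{N,1\}$ and
$0<\delta\le\frac12$ be given. There is a randomized algorithm that outputs only
witnesses, outputs none of them twice, and outputs all of them with probability
at least $1-\delta$. Its delay is
\[
D=O\bigl(k^2\log^2n\cdot\log(M/\delta)\bigr)
\]
queries. If the oracle runs in time $T(n,k)$, the delay is $O(D\cdot(T(n,k)+n))$
time.
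\end{theorem}

One can always take $M=n^k$. With $\delta=n^{-k}$ the delay is then
$O(k^3\log^3n)$ queries. The theorem also applies to an oracle that errs
independently with probability at most $\frac14$, at the cost of a further factor
$O(k\log n+\log(1/\delta))$.

If we count only queries, randomness is unnecessary and the bound improves.

\begin{theorem}[Deterministic Listing]\label{thm:det}
Suppose that $N\ge1$ and every witness has size between $k-\Delta$ and $k$, where
$k\ge1$. There is a deterministic algorithm that, given $k$, lists all witnesses
with
\[
O\bigl(8^{\Delta}N^{1+\Delta/2}k^2\log^2n\bigr)
\]
queries. For witnesses of equal size this is $O(k^2\log^2n)$ queries per witness.
\end{theorem}

For $\Delta=0$ and $N\le(n/k)^{k/2}$, any deterministic algorithm needs
$\log_2\binom{\binom nk}{N}\ge\frac12Nk\log_2\frac nk$ queries. For general
$\Delta$, Angluin and Chen~\cite{AC06} proved that the exponent $1+\Delta/2$
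cannot be lowered. Their matching upper bound has a factor
$2^{O((1+\Delta/2)k)}$, which Theorem~\ref{thm:det} replaces by $8^\Delta k^2$.

\heading{Our Result on Optimization}
When the sizes are unrestricted, listing can require $2^{\Omega(n)}$ queries even
if $N\le n$~\cite{Angluin88}. The lightest witness can nevertheless be found at a
cost proportional to the length of the list. For positive integer weights $w$ on
$U$, write $w(Y)=\sum_{v\in Y}w(v)$ and $L=\lceil\log_2(w(U)+1)\rceil$.

\begin{theorem}[Minimum-Weight Extraction]\label{thm:opt}
Let $\F$ be nonempty, with witnesses of arbitrary sizes, and let
$0<\delta\le\frac12$. There is a randomized algorithm that, without knowing $N$,
returns a witness that has minimum weight with probability at least $1-\delta$.
It makes
\[
O\bigl(N\cdot n^3L\log(L/\delta)\bigr)
\]
queries in expectation. Apart from the oracle, its expected time is
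$N\cdot(nL\log(1/\delta))^{O(1)}$ and its space is $(nL\log(1/\delta))^{O(1)}$.
\end{theorem}

The linear dependence on $N$ is necessary; see Section~\ref{sect:opt}.

\heading{An Application: $k$-Path}
Let $U$ be the vertex set of an undirected graph $G$, and let the witnesses be
the vertex sets of paths on $k$ vertices. The oracle runs a $k$-path algorithm on
$G[Y]$. By Theorem~\ref{thm:delay}, every such algorithm lists these sets with a
delay equal to its own running time, up to a factor $(k\log n)^{O(1)}$. This
applies to the $1.66^kn^{O(1)}$-time algorithm of Bj\"orklund, Husfeldt, Kaski,
and Koivisto~\cite{BHKK17}. It also applies to the recent $2^{o(k)}n^{O(1)}$-time
algorithm of Ajaykrishnan, Lokshtanov, Saurabh, and Xue~\cite{ALSX26}, whose
subexponential bound would be lost under the earlier reductions. In the same way,
the graph motif algorithm of~\cite{BKK16} lists all occurrences of a motif in a
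connected $m$-edge graph with delay $2^km(k\log n)^{O(1)}$.

\heading{An Application: Hitting Sets}
Let the witnesses be the minimal hitting sets of an explicitly given hypergraph
with $m$ edges. The oracle checks whether $Y$ meets every edge.
Theorem~\ref{thm:opt} finds a minimum-weight hitting set in expected time
$N\cdot(nmL)^{O(1)}$ and polynomial space. The same follows for set cover and
dominating set. To our knowledge, the best earlier bound in terms of $N$ came
from listing all minimal hitting sets with the quasi-polynomial algorithm of
Fredman and Khachiyan~\cite{FK96}. If the minimal hitting sets all have the same
size, Theorem~\ref{thm:delay} lists them with polynomial delay.

\heading{Further applications}
Given an independence system, call $Y$ positive if $U\setminus Y$ is independent.
Theorem~\ref{thm:opt} then finds a maximum-weight independent set with a number
of independence tests linear in the number of maximal independent sets, up to a
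polynomial factor. By contrast, these sets cannot be listed in output-polynomial
time unless $\mathrm P=\mathrm{NP}$~\cite{LLR80}, even when they are the maximal
frequent itemsets of a database~\cite{BGKM03}. Also, for any monotone property
testable in polynomial time, a bound $c^n$ on the number of minimal solutions now
gives a randomized $c^nn^{O(1)}$-time, polynomial-space algorithm for a smallest
solution. The proof of the bound need not be constructive.

\heading{Related and Previous Work}
The closest earlier results are those of~\cite{AC06,Meeks19} quoted above.
Balkanski, Hanguir, and Wang~\cite{BHW22} obtained polynomial query bounds with
unbounded edge size for matchings and for near-uniform hypergraphs of low degree.
Approximate counting behaves differently from listing: Dell, Lapinskas, and
Meeks~\cite{DLM24} showed that it needs $n^{\Omega(k)}$ inclusion queries for
fixed large $k$.

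Our proofs use several classical ideas. Random chains of sets come from Lubell's
proof of the LYM inequality~\cite{Lubell66}, and summing over the step at which a
chain first contains a member of a family gives the identity of Ahlswede and
Zhang~\cite{AZ90}. Listing by searching a graph on the solutions is a standard
method; see, for example,~\cite{SS02}. We analyze our search with the
cut-counting theorem of Karger and Stein~\cite{KS96}. The algorithm for
Theorem~\ref{thm:opt} uses a critical branching process, as do the contraction
algorithms of~\cite{KS96,FPZ19}. Like the algorithm of Meeks, it explores a tree
of shrinking sets that is pruned by the oracle.

Three questions remain open here. The number of queries per witness lies between
the orders $k\log(n/k)$ and $k^2\log^2n$. We have no deterministic algorithm with
polynomial running time, since the queries in Theorem~\ref{thm:det} are chosen by
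exhaustive search. Finally, we do not obtain an output-polynomial algorithm for
listing minimal hitting sets of arbitrary sizes.

\section{Listing Witnesses with Polynomial Delay}\label{sect:delay}

This section proves Theorem~\ref{thm:delay}. We define a random move from one
witness to another (Algorithm~\ref{alg:list}), show that the moves cross every
partition of $\F$ at a noticeable rate (Lemma~\ref{lem:cut}), and deduce that a
few moves from each witness reach all witnesses (Lemma~\ref{lem:reach}).

Put $\ell=\lceil\log_2(n+1)\rceil$, and write $Y-v$ and $Y+v$ for
$Y\setminus\{v\}$ and $Y\cup\{v\}$. For a positive set $Y$, let $\first(Y)$ be
the witness $W\subseteq Y$ that minimizes $\sum_{u\in W}2^u$. The next two lemmas
do not assume that the witnesses have equal size.

\begin{lemma}\label{lem:first}
Let $Y$ be positive and $W=\first(Y)$. Then $W$ can be computed with at most
$(|W|+1)\ell$ queries. Moreover, $\first(Y-v)=W$ for every $v\in Y\setminus W$.
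\end{lemma}

\begin{proof}
The second claim is immediate from the definition. For the first, we find the
elements of $W$ in decreasing order. Let $A$ be the set found so far, and let
$m=\min A$, or $m=n+1$ if $A$ is empty. Binary search with $\ell$ queries finds
the least $j\in\{0,\ldots,m-1\}$ such that $A\cup(Y\cap\{1,\ldots,j\})$ is
positive. A witness inside such a set contains $A$, since otherwise it would
precede $W$. Among the witnesses that consist of $A$ and smaller elements of $Y$,
the witness $W$ minimizes the largest remaining element. Hence
$j=\max(W\setminus A)$, or $j=0$ if $A=W$.
\end{proof}

We need two ways of enlarging a set $E$ of size $e<n$ at random. A {\em random
chain} from $E$ adds the elements of $U\setminus E$ one at a time in uniformly
random order. It is used only in the analysis. A {\em random extension} of $E$ is
drawn as follows. Choose $j\in\{0,\ldots,\ell-1\}$ uniformly, choose
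$i\in\{2^j,\ldots,2^{j+1}-1\}$ uniformly, and add to $E$ a uniformly random subset
of $U\setminus E$ of size $\min\{i,n-e\}$. For $e<y\le n$ define
\[
\pi_e(y)=\frac{1}{(y-e)\binom{n-e}{y-e}}=\frac{(y-e-1)!\,(n-y)!}{(n-e)!}.
\]

\begin{lemma}\label{lem:chain}
Let $E\subsetneq Y\subseteq U$, with $|E|=e$ and $|Y|=y$.
\begin{enumerate}
\item[(a)] For each $v\in Y\setminus E$, a random chain from $E$ steps from $Y-v$
to $Y$ with probability $\pi_e(y)$.
\item[(b)] A random extension of $E$ equals $Y$ with probability at least
$\pi_e(y)/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain visits $Y$ with probability $1/\binom{n-e}{y-e}$. Given that it does,
each of the $y-e$ added elements is equally likely to be the last. The extension
adds exactly $y-e$ elements with probability at least $1/(\ell(y-e))$, and these
form a uniformly random subset.
\end{proof}

Both bounds depend on $E$ only through its size. So a set reached by a chain from
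an {\em unknown} witness is about as likely to be drawn as an extension of any
{\em known} witness that it contains. The algorithm exploits this symmetry.

For the rest of the section all witnesses have size $k$, and we may assume that
$k<n$. Put
\[
\lambda=\frac{1}{2k\ell}\qquad\text{and}\qquad
r=\Bigl\lceil\lambda^{-1}\ln\frac{2M^4}{\delta}\Bigr\rceil .
\]
We call one iteration of the inner loop of Algorithm~\ref{alg:list} a {\em trial
from $E$}. Its {\em outcome} is $\first(Y)$ if the final set $Y$ is positive, and
it has no outcome otherwise.

\begin{algorithm}[t]
\caption{\textsc{ListWitnesses}$(U)$}\label{alg:list}
\lIf{{\rm not} \textsc{Includes}$(U)$}{stop}
Mark $\first(U)$ and put it in an empty queue\;
\While{the queue is not empty}{
  Take a witness $E$ from the queue and output it\;
  \For{$i=1,\ldots,r$}{
    Let $Y$ be a random extension of $E$\;
    With probability $\frac12$, delete from $Y$ a uniformly random element of $E$\;
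    \If{\textsc{Includes}$(Y)$ {\rm and} $\first(Y)$ is unmarked}{
      Mark $\first(Y)$ and put it in the queue\;
    }
  }
}
\end{algorithm}

We define an undirected weighted graph with vertex set $\F$. A {\em switch}
between distinct witnesses $E$ and $E'$ is a pair $(Y,v)$ such that $v\in Y$, the
set $Y-v$ is positive, and $\{\first(Y),\first(Y-v)\}=\{E,E'\}$. The edge $EE'$
has weight
\[
c(E,E')=\lambda\sum_{(Y,v)}\pi_k(|Y|),
\]
where the sum is over all switches between $E$ and $E'$.

\begin{lemma}\label{lem:cut}
A trial from $E$ has outcome $E'\ne E$ with probability at least $c(E,E')$.
Furthermore, every partition of $\F$ into two nonempty parts is crossed by edges
of total weight at least $\lambda$.
\end{lemma}

\begin{proof}
Let $(Y,v)$ be a switch between $E$ and $E'$. The set $Y$ contains both
witnesses, so $E\subsetneq Y$. By Lemma~\ref{lem:first} we have $v\in\first(Y)$.

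Suppose that $\first(Y)=E$. Then $v\in E$, so by Lemma~\ref{lem:chain}(b) the
trial draws $Y$ and deletes $v$ with probability at least
$\pi_k(|Y|)/(2k\ell)=\lambda\pi_k(|Y|)$. Its outcome is then $E'$.

Suppose instead that $\first(Y)=E'$. The trial draws $Y$ and deletes nothing with
probability at least $\pi_k(|Y|)/(2\ell)=k\lambda\pi_k(|Y|)$, and its outcome is
again $E'$. Since $v\in E'$, at most $k$ switches use this set $Y$. The events we
have described are disjoint, and adding their probabilities proves the first
claim.

For the second claim, choose a witness $W$ in the part that does not contain
$\first(U)$, and follow a random chain from $W$. Every set $Y$ on the chain is
positive. The witness $\first(Y)$ starts at $W$ and ends at $\first(U)$, so at
some step it passes from one part to the other. That step is a switch between
witnesses in different parts. By Lemma~\ref{lem:chain}(a) and the union bound,
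the sum of $\pi_k(|Y|)$ over all such switches is at least $1$.
\end{proof}

We use the following theorem of Karger and Stein~\cite{KS96}. If an $N$-vertex
undirected graph with nonnegative edge weights has minimum cut weight
$\lambda^*>0$, then for every positive integer $\alpha$ it has at most
$N^{2\alpha}$ cuts of weight at most $\alpha\lambda^*$.

\begin{lemma}\label{lem:reach}
Algorithm~\ref{alg:list} outputs every witness with probability at least
$1-\delta$.
\end{lemma}

\begin{proof}
We may assume that $N\ge2$. Imagine that $r$ independent trials are drawn in
advance from every witness. Call a family $\Sc$ with
$\first(U)\in\Sc\subsetneq\F$ {\em closed} if no trial from a member of $\Sc$ has
an outcome outside $\Sc$. If the algorithm misses a witness, the family it
outputs is closed.

Let $c(\Sc)$ be the weight of the cut between $\Sc$ and $\F\setminus\Sc$. By
Lemma~\ref{lem:cut}, a fixed family $\Sc$ is closed with probability at most
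\[
\prod_{E\in\Sc}\Bigl(1-\sum_{E'\notin\Sc}c(E,E')\Bigr)^{r}\le e^{-r\,c(\Sc)},
\]
and $c(\Sc)\ge\lambda$. For each integer $j\ge1$, at most
$N^{2(j+1)}\le M^{4j}$ families satisfy $j\lambda\le c(\Sc)<(j+1)\lambda$. Hence
some family is closed with probability at most
\[
\sum_{j\ge1}M^{4j}e^{-rj\lambda}\le\sum_{j\ge1}(\delta/2)^j\le\delta.\qedhere
\]
\end{proof}

Between two outputs, and after the last one, the algorithm performs $r$ trials.
Each trial makes at most $1+(k+1)\ell$ queries by Lemma~\ref{lem:first}. Preparing
a query takes $O(n)$ time, and the marked witnesses can be kept in a binary trie
at a cost of $O(k\ell)$ time per trial. Together with Lemma~\ref{lem:reach}, this
proves Theorem~\ref{thm:delay}.

If the oracle can err, take $M\le n^k$ and replace each query by the majority of
$O(k\log n+\log(1/\delta))$ repetitions. An error-free run makes $O(MD)$ queries,
so with probability at least $1-\delta$ all the majorities are correct.

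\section{Listing Witnesses with Few Queries}\label{sect:det}

This section proves Theorem~\ref{thm:det}. We construct a random query that avoids
the known witnesses and contains any given candidate with noticeable probability
(Lemma~\ref{lem:cover}). A greedy choice then removes the randomness.

Let $\Sc$ be the family of witnesses found so far. Suppose that $s=|\Sc|\ge1$, and
put $p=1/(4\sqrt s)$. A set is {\em free} if it contains no member of $\Sc$. A
random set $Y$ {\em catches} $W$ if $Y$ is free and $W\subseteq Y$. For a free set
$W$, let
\[
B(W)=\{u\in U\setminus W: W+u\text{ is not free}\}.
\]
For each $b\in B(W)$ there is a member $E_b\in\Sc$ with $E_b\setminus W=\{b\}$,
and different elements $b$ give different members. As in~\cite{AC06}, the exponent
$\Delta/2$ comes from treating the members with just one element outside $W$
separately. We begin with the case where most of $W$ is already known.

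\begin{lemma}\label{lem:complete}
For every $P\subseteq U$ and every integer $t\ge0$ there is a random set that
catches each free set $W\supseteq P$ with $|W\setminus P|\le t$ with probability
at least $p^t/4$.
\end{lemma}

\begin{proof}
We may assume that $P$ is free, since otherwise there is no such $W$. We use
induction on $t$. For $t=0$ take $Y=P$. For $t\ge1$ toss a fair coin.
\begin{itemize}
\item On heads, form $Y$ by adding to $P$ each element outside $P\cup B(P)$
independently with probability $p$.
\item On tails, choose $E\in\Sc$ and then $u\in E\setminus P$ uniformly, and use
the random set given by induction for $P+u$ and $t-1$.
\end{itemize}
Fix $W$ and let $B'=B(W)\setminus B(P)$. Since $W$ is free, it is disjoint from
$B(P)$.

Suppose that $|B'|\le\sqrt s$. On heads we have $W\subseteq Y$ with probability at
least $p^t$; condition on this event. If $Y$ is not free, then it contains an
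element of $B'$, or it contains a member of $\Sc$ with at least two elements
outside $W$. This has probability at most $\sqrt s\,p+sp^2<\frac12$. So $W$ is
caught with probability at least $p^t/4$.

Suppose that $|B'|>\sqrt s$. For $b\in B'$ we have $E_b\setminus P\ne\{b\}$,
because $b\notin B(P)$. Hence at least half of $E_b\setminus P$ lies in $W$. On
tails we therefore choose $u\in W\setminus P$ with probability at least
$1/(2\sqrt s)$. So $W$ is caught with probability at least
$\frac12\cdot\frac1{2\sqrt s}\cdot p^{t-1}/4=p^t/4$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $Q(s)=32\cdot8^\Delta k\ell s^{1+\Delta/2}$. There is a random set that
catches, with probability at least $1/Q(s)$, each set $W$ with $|W|\le k$ that
neither contains nor is contained in a member of $\Sc$.
\end{lemma}

\begin{proof}
We may assume that such a set $W$ exists, so that the members of $\Sc$ are
nonempty proper subsets of $U$. Choose $E\in\Sc$ and then $v\in E$ uniformly, and
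toss a fair coin.
\begin{itemize}
\item On heads, draw a random extension $Y$ of $E$ and return $Y-v$.
\item On tails, return the random set of Lemma~\ref{lem:complete} for $P=E-v$ and
$t=\Delta+1$.
\end{itemize}

Suppose first that $|B(W)|>\sqrt s$. With probability at least $\sqrt s/(sk)$ we
have $E\setminus W=\{v\}$. In that case $P\subseteq W$ and
$|W\setminus P|\le k-(k-\Delta-1)=\Delta+1$. So $W$ is caught with probability at
least
\[
\frac12\cdot\frac1{k\sqrt s}\cdot\frac{p^{\Delta+1}}4
=\frac1{32\cdot4^\Delta ks^{1+\Delta/2}}\ge\frac1{Q(s)}.
\]

Now suppose that $|B(W)|\le\sqrt s$. Put $h=|W|$ and follow a random chain from
$W$. Its first $\lfloor p(n-h)\rfloor$ steps add a given element with probability
at most $p$, and add two given elements with probability at most $p^2$. Thus the
chain is still free after these steps with probability at least
$1-\sqrt s\,p-sp^2>\frac12$. It ends at $U$, which is not free.

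Let $\mathcal X$ be the set of pairs $(Y,v)$ such that $v\in Y$, the set $Y-v$ is
free and contains $W$, the set $Y$ is not free, and $|Y|-h>p(n-h)$. By the
previous paragraph and Lemma~\ref{lem:chain}(a),
\begin{equation}\label{eq:mass}
\sum_{(Y,v)\in\mathcal X}\pi_h(|Y|)\ge\frac12.
\end{equation}
Fix $(Y,v)\in\mathcal X$ and a member $E\in\Sc$ contained in $Y$, and write
$y=|Y|$ and $e=|E|$. We have $v\in E$ because $Y-v$ is free, and $E\ne Y$ because
$W\not\subseteq E$. For $1\le j<y$ the definition of $\pi$ gives
\[
\frac{\pi_{j-1}(y)}{\pi_j(y)}=\frac{y-j}{n-j+1}<1.
\]
If $e\ge h$, it follows that $\pi_e(y)\ge\pi_h(y)$. If $e<h$, then
$h-e\le\Delta$, and each of the ratios with $e<j\le h$ is at least
$(y-h)/(n-h+1)\ge p/2$. In both cases $\pi_e(y)\ge(p/2)^\Delta\pi_h(y)$.

By Lemma~\ref{lem:chain}(b), we choose this $E$ and $v$, toss heads, and draw $Y$
with probability at least $\pi_e(y)/(2sk\ell)$. The returned set $Y-v$ then
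catches $W$. These events are disjoint for different pairs in $\mathcal X$. By
\eqref{eq:mass}, the set $W$ is caught with probability at least
$(p/2)^\Delta/(4sk\ell)\ge1/Q(s)$.
\end{proof}

Algorithm~\ref{alg:greedy} keeps a family $\mathcal C$ of candidates and always
tests as many of them as it can.

\begin{algorithm}[t]
\caption{\textsc{ListGreedily}$(U,k)$}\label{alg:greedy}
Let $\Sc\leftarrow\emptyset$ and $\mathcal C\leftarrow\{W\subseteq U:|W|\le k\}$\;
\While{$\mathcal C\ne\emptyset$}{
  Let $Y$ be a free set that contains the largest number of members of $\mathcal C$\;
  \eIf{\textsc{Includes}$(Y)$}{
    Add $\first(Y)$ to $\Sc$\;
    Remove from $\mathcal C$ all subsets and supersets of $\first(Y)$\;
  }{
    Remove from $\mathcal C$ all subsets of $Y$\;
  }
}
\Return{$\Sc$}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg:greedy} returns $\F$ after at most
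$N(1+(k+1)\ell)+Q(N)k\ln(n+1)+1$ queries.
\end{lemma}

\begin{proof}
A witness leaves $\mathcal C$ only when it enters $\Sc$, so $\Sc=\F$ at
termination. Each positive answer yields a new witness, because $Y$ is free.
These iterations use at most $N(1+(k+1)\ell)$ queries by Lemma~\ref{lem:first}.

The first query is $U$, and it is positive. From then on Lemma~\ref{lem:cover}
applies to every candidate. By averaging, some free set contains at least
$|\mathcal C|/Q(N)$ candidates. Each negative answer therefore multiplies
$|\mathcal C|$ by at most $1-1/Q(N)$. Initially $|\mathcal C|\le(n+1)^k$, so there
are at most $Q(N)k\ln(n+1)+1$ negative answers.
\end{proof}

Substituting the value of $Q(N)$ proves Theorem~\ref{thm:det}.

For comparison, we recall a construction that gives the lower bound
of~\cite{AC06}. Take a core of $k-\Delta-2$ elements and $\Delta+2$ disjoint
groups of $q$ further elements each. The core together with any two elements of
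one group is a witness. One more witness, which is hidden, consists of the core
and one element from every group. An informative query contains at most one of
the $q^{\Delta+2}$ possibilities for the hidden witness, while
$N=(\Delta+2)\binom q2+1$. For fixed $\Delta$ this forces
$\Omega(N^{1+\Delta/2})$ queries.

\section{Extracting a Witness of Minimum Weight}\label{sect:opt}

This section proves Theorem~\ref{thm:opt}. We first search for a positive set of
weight at most a given integer $\theta$, and then apply binary search to $\theta$.

Algorithm~\ref{alg:search} deletes elements at random and abandons a branch when
its set stops being positive. The deletion probabilities are chosen so that a
witness of weight exactly $\theta$ survives in one recursive call on average.
Lighter witnesses then survive often enough to be found
(Lemma~\ref{lem:survive}). Heavier witnesses survive too rarely to make the
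recursion large (Lemma~\ref{lem:size}).

\begin{algorithm}[t]
\caption{\textsc{Search}$(Y,\theta)$, for a positive set $Y$}\label{alg:search}
\lIf{$w(Y)\le\theta$}{report $Y$ and end the whole search}
\ForEach{$v\in Y$}{
  Select $v$ independently with probability
  $p_v=\min\bigl\{1,\,w(v)/(w(Y)-\theta)\bigr\}$\;
  \lIf{$v$ is selected {\rm and} \textsc{Includes}$(Y-v)$}{\textsc{Search}$(Y-v,\theta)$}
}
\end{algorithm}

Call a set {\em promising} if it contains a witness of weight at most $\theta$.

\begin{lemma}\label{lem:survive}
If $Y$ is promising, then $\textsc{Search}(Y,\theta)$ reports a set with
probability at least $1/(n+1)$.
\end{lemma}

\begin{proof}
Fix a witness $W\subseteq Y$ with $w(W)\le\theta$, and let $h=|Y\setminus W|$. We
prove the bound $1/(h+1)$ by induction on $h$. It is clear if $w(Y)\le\theta$,
which includes the case $h=0$.

Otherwise $w(Y\setminus W)\ge w(Y)-\theta>0$, and so
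$\sum_{v\in Y\setminus W}p_v\ge1$. For $v\in Y\setminus W$ the set $Y-v$ contains
$W$. By induction, a call on this set reports with probability at least $1/h$. The
branches use independent random choices, so nothing is reported with probability
at most
\[
\prod_{v\in Y\setminus W}\Bigl(1-\frac{p_v}h\Bigr)\le e^{-1/h}\le\frac h{h+1}.
\qedhere
\]
\end{proof}

A {\em test} of $\theta$ runs $\textsc{Search}(U,\theta)$ up to
$R=\lceil(n+1)\ln(L/\delta)\rceil$ times and ends at the first report.

\begin{lemma}\label{lem:size}
For every $\theta$, a test of $\theta$ makes at most $RN(n+1)+(n+1)^2$ calls to
\textsc{Search} in expectation.
\end{lemma}

\begin{proof}
The calls have depths $0,1,\ldots,n$. We first count the calls on promising sets.
Those at a fixed depth are executed one after another, over all runs of the test.
By Lemma~\ref{lem:survive}, each ends the test with probability at least
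$1/(n+1)$, whatever happened before it. Their expected number is thus at most
$n+1$ at each depth, and at most $(n+1)^2$ in total.

Every other call is on a set that contains a witness $E$ with $w(E)>\theta$. Fix
such a witness and one run. If a call is on a set containing $E$, then so are all
its ancestors. A call on $Y\supseteq E$ makes in expectation at most
\[
\sum_{v\in Y\setminus E}p_v\le\frac{w(Y)-w(E)}{w(Y)-\theta}\le1
\]
direct recursive calls on sets containing $E$. By induction on the depth, the
expected number of calls on sets containing $E$ is at most $1$ at each depth.
Summing over the depths, the witnesses, and the runs gives $RN(n+1)$.
\end{proof}

Let $\theta^*$ be the minimum weight of a witness. A test of $\theta<\theta^*$
never reports a set. By Lemma~\ref{lem:survive}, a test of $\theta\ge\theta^*$
fails to report with probability at most $(1-1/(n+1))^R\le\delta/L$. Binary search
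over $\{0,\ldots,w(U)\}$ uses at most $L$ tests. We return $\first(Y)$, where $Y$
is the lightest reported set, or $Y=U$ if no set was reported. This is always a
witness, and it has weight $\theta^*$ with probability at least $1-\delta$.

Each call to \textsc{Search} makes at most $n$ queries of its own, so
Lemma~\ref{lem:size} bounds the expected number of queries by
$O(Nn^3L\log(L/\delta))$. A rational probability can be sampled exactly by
rejection in expected polynomial time. The algorithm stores only a recursion stack
of depth at most $n$, the best set so far, and its counters. This completes the
proof of Theorem~\ref{thm:opt}.

The factor $N$ cannot be replaced by a smaller power of $N$. Let $n=2k+1$, use
unit weights, and hide a set $W$ of size $k$. Let $\F$ consist of $W$ and all sets
of size $k+1$ that do not contain $W$, so that $N\le\binom nk$. Every set of size
greater than $k$ is positive, and $W$ is the only other positive set. Finding $W$
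is therefore an unstructured search among $\binom nk$ possibilities, which takes
$\Omega(N)$ queries even with randomization.

\end{document}
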